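\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\ww}{\boldsymbol{c}_{\infty}}
\newcommand{\oc}{\overline{\boldsymbol{c}}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\one}{\boldsymbol{1}}

\title[A short proof of convergence to equilibrium]
{A short proof of exponential convergence to equilibrium for complex balanced reaction-diffusion systems}
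\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fellner and Tang proved that all renormalised solutions of a complex balanced reaction-diffusion system without boundary equilibria equilibrate exponentially, at a rate which is explicit apart from the constant of a finite dimensional inequality. We give a short proof of their theorem. The entropy-entropy dissipation estimate is reduced to finite dimensions by integrating one pointwise Lipschitz bound. The finite dimensional inequality is obtained by estimating one scalar product. Neither a convex envelope nor a linearisation at the equilibrium is needed.

As a complement, we bound the remaining constant for every network by a closed formula in the values of finitely many linear programs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

The entropy method derives the equilibration of a reaction-diffusion system from a functional inequality. It asks for very little regularity, and therefore reaches systems for which only renormalised solutions are known to exist. The purpose of this paper is to give a short proof of the general result of this kind due to Fellner and Tang \cite[Theorem 1.1]{FT18}.

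\medskip
We work in their setting. A chemical reaction network consists of substances $S_1,\ldots,S_N$, a finite set of complexes $\mathcal C\subset(\{0\}\cup[1,\infty))^N$, and reactions $\yy_r\to\yy_r'$ between distinct complexes with rate constants $k_r>0$, $r=1,\ldots,|\mathcal R|$. Every substance occurs in some complex, and every complex in some reaction. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, scaled so that $|\Omega|=1$, and let $\mathbb D=\mathrm{diag}(d_1,\ldots,d_N)$ with all $d_i>0$. Under mass action kinetics, the concentrations $\cc(x,t)\in\R_+^N=[0,\infty)^N$ solve
\begin{equation}\label{system}
\partial_t\cc-\mathbb D\Delta\cc=\mathbf R(\cc):=\sum_{r=1}^{|\mathcal R|}k_r\cc^{\yy_r}(\yy_r'-\yy_r)\ \text{ in }\Omega,
\qquad \nabla\cc\cdot\nu=0\ \text{ on }\partial\Omega,\qquad \cc(\cdot,0)=\cc_0,
\end{equation}
where $\cc^{\yy}=\prod_ic_i^{y_i}$ and $0^0=1$.

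Let $W$ be the Wegscheider matrix, whose rows are the vectors $\yy_r'-\yy_r$, and let the rows of $\Q\in\R^{m\times N}$ be a basis of $\ker W$. Thus
\begin{equation}\label{kernel}
\ker\Q=(\ker W)^{\perp}.
\end{equation}
With $\oc=\int_\Omega\cc\,dx$, the conservation laws of \eqref{system} read $\Q\,\oc(t)=\Q\,\overline{\cc_0}=:M$. They are void if $m=0$.

\begin{definition}[Equilibria]\hfill\\
A vector $\uu\in\R_+^N$ with $\Q\,\uu=M$ is a {\normalfont complex balanced equilibrium} of mass $M$ if
\begin{equation}\label{balance}
\sum_{\{r:\,\yy_r=\yy\}}k_r\uu^{\yy_r}=\sum_{\{r:\,\yy_r'=\yy\}}k_r\uu^{\yy_r}\qquad\text{for all }\yy\in\mathcal C.
\end{equation}
If in addition some $u_i$ vanishes, it is a {\normalfont boundary equilibrium}.
\end{definition}

From now on we fix $M$ and a strictly positive complex balanced equilibrium $\ww$ of mass $M$. In the terminology of \cite{FT18}, the network is complex balanced if such a $\ww$ exists for every $M\in\R^m_{>0}$. It is then determined by $M$, see \cite{HJ72}.

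Let $\Psi(x,y)=x\log(x/y)-x+y$, with $\Psi(0,y)=y$, and $\Psi(x,0)=+\infty$ for $x>0$. The relative entropy and the entropy dissipation are
\begin{equation*}
\E(\cc|\uu)=\sum_{i=1}^N\int_\Omega\Psi(c_i,u_i)\,dx,\qquad
\D(\cc)=\sum_{i=1}^N4d_i\int_\Omega|\nabla\sqrt{c_i}|^2dx
+\sum_{r=1}^{|\mathcal R|}k_r\ww^{\yy_r}\int_\Omega\Psi\biggl(\frac{\cc^{\yy_r}}{\ww^{\yy_r}},\frac{\cc^{\yy_r'}}{\ww^{\yy_r'}}\biggr)dx,
\end{equation*}
where $\D(\cc)=+\infty$ unless all $\sqrt{c_i}$ lie in $H^1(\Omega)$. We write $C_{\mathrm{LSI}}=C_{\mathrm{LSI}}(\Omega)>0$ for the constant in the classical Logarithmic Sobolev inequality (see e.g.\ \cite{MHM15})
\begin{equation}\label{LSI}
4\int_\Omega|\nabla\sqrt f|^2dx\ge C_{\mathrm{LSI}}\int_\Omega\Psi(f,\overline f)\,dx\qquad\text{for all } f\ge0\text{ with }\sqrt f\in H^1(\Omega),
\end{equation}
and we set $\lambda_1=C_{\mathrm{LSI}}\min_id_i$.

\begin{theorem}[Exponential equilibration in the absence of boundary equilibria, \cite{FT18}]\label{theo:main}\hfill\\
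Assume that there is no boundary equilibrium of mass $M$, and let $K\ge0$.
\begin{itemize}
\item[(a)] There is a constant $H_1>0$, depending only on the stoichiometric coefficients, $\ww$ and $K$, such that every $\oc\in\R_+^N$ with $\Q\,\oc=M$ and $\E(\oc|\ww)\le K$ satisfies
\begin{equation}\label{finite}
\sum_{r=1}^{|\mathcal R|}\left[\sqrt{\frac{\oc}{\ww}}^{\,\yy_r}-\sqrt{\frac{\oc}{\ww}}^{\,\yy_r'}\right]^2
\ge H_1\sum_{i=1}^N\left(\sqrt{\frac{\overline{c_i}}{c_{i,\infty}}}-1\right)^2 .
\end{equation}
\item[(b)] Every measurable $\cc:\Omega\to\R_+^N$ with $\Q\,\oc=M$ and $\E(\oc|\ww)\le K$ satisfies
\begin{equation}\label{EED}
\D(\cc)\ge\lambda\,\E(\cc|\ww),\qquad \lambda=\frac12\min\left\{\lambda_1,\frac{K_2H_1}{K_1}\right\}.
\end{equation}
Here $H_1$ is any constant as in {\normalfont(a)}, and $K_1$, $K_2$ are given explicitly by \eqref{K1} and \eqref{K2}.
\item[(c)] Let $\cc_0\ge0$, $\Q\,\overline{\cc_0}=M$ and $\E(\cc_0|\ww)\le K$. Then every renormalised solution of \eqref{system} satisfies
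\begin{equation}\label{convergence}
C_{\mathrm{CKP}}\sum_{i=1}^N\|c_i(t)-c_{i,\infty}\|_{L^1(\Omega)}^2\le\E(\cc(t)|\ww)\le\E(\cc_0|\ww)\,e^{-\lambda t}\qquad\text{for a.a. }t>0,
\end{equation}
with the Csisz\'ar-Kullback-Pinsker constant $C_{\mathrm{CKP}}$ of \eqref{CKP}.
\end{itemize}
\end{theorem}

\begin{remark}
We quote two results, both of which are also quoted in \cite{FT18}. One is \eqref{LSI}, whose constant is part of the statement. The other, needed only in (c), is Fischer's theorem that renormalised solutions conserve mass and dissipate entropy. Our $K_1$ and $K_2$ are not the expressions printed in \cite{FT18}, but shorter ones in the same data. Remarks \ref{rem:CKP} and \ref{rem:H1} discuss what $C_{\mathrm{CKP}}$ and $H_1$ have to depend on.
\end{remark}

The earlier approaches to \eqref{EED} are the following.
\begin{itemize}
\item[$\bullet$] Glitzky, Gr\"oger and H\"unlich \cite{GGH96} argued by compactness in function spaces, which gives no value for $\lambda$. Desvillettes and Fellner \cite{DF06} obtained explicit rates for particular reactions. The splitting of the entropy at the spatial average and the use of square roots belong to this line of work, and we keep both.
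\item[$\bullet$] Mielke, Haskovec and Markowich \cite{MHM15} treated general detailed balanced systems. They use \eqref{LSI} to bound $\D$ below by the integral of a function of $\cc(x)$ and $\oc$, an idea which we also take over. They then have to analyse a convex envelope, so that the rate is in general not explicit. The method was carried over to complex balanced systems in \cite{DFT17,Mie16}.
\item[$\bullet$] The closest work is that of Fellner and Tang \cite{FT18}, which builds on \cite{FT17}. They reach \eqref{finite} in two stages. First they pass from $\sqrt{c_i}$ to $\overline{\sqrt{c_i}}$ by decomposing $\Omega$, and then from $\overline{\sqrt{c_i}}$ to $\sqrt{\overline{c_i}}$ by a remainder estimate. Each stage expands the monomials and absorbs the errors with Poincar\'e's inequality. Inequality \eqref{finite} is proved by linearisation and contradiction.
\item[$\bullet$] More recently, the result was extended to reactions confined to subdomains \cite{DPT24}, and uniform versions of \eqref{EED} were used for systems with transport noise \cite{AKT26}.
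\end{itemize}

\medskip
Our proof is simpler at both of the main steps.
\begin{itemize}
\item[i.] We compare $\sqrt{c_i}$ directly with $\sqrt{\overline{c_i}}$, since $\E(\cc|\oc)$ already controls the $L^2$-distance between them. The intermediate average $\overline{\sqrt{c_i}}$, both expansions and both absorption arguments disappear. All that remains of \cite[Lemmas 2.6 and 2.7]{FT18} is the pointwise inequality \eqref{pointwise}.
\item[ii.] We prove \eqref{finite} by bounding $(\oc-\ww)\cdot\log(\oc/\ww)$ from both sides. This makes quantitative the argument by which Horn and Jackson \cite{HJ72} showed that $\ww$ is unique; see \cite{Son01,SLK26} for related estimates for ODE systems. States near $\ww$ need no separate treatment. The hypothesis on boundary equilibria serves only to show that a continuous function has no zero.
\end{itemize}

\medskip
An explicit bound on $H_1$ for general networks is posed as an open problem in \cite[Remark 1]{FT18}. Our formula for $H_1$ leads to one. This is our second result, which is not used in the proof of Theorem \ref{theo:main}.

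Say that a complex $\yy$ \emph{meets} $Z\subset\{1,\ldots,N\}$ if $y_i>0$ for some $i\in Z$. A nonempty set $Z$ is a \emph{siphon} \cite{ADS07} if $\yy_r$ meets $Z$ whenever $\yy_r'$ does. Put
\begin{equation}\label{delta}
\delta=\min_{Z\text{ siphon}}\ \min\Bigl\{\max_{i\in Z}\frac{u_i}{c_{i,\infty}}:\ \uu\in\R_+^N,\ \Q\,\uu=M\Bigr\}\in[0,1],
\end{equation}
with $\delta=1$ if there is no siphon. Each inner minimum is a feasible and bounded linear program, and is therefore attained.

\begin{theorem}[An explicit constant for general networks]\label{theo:explicit}\hfill\\
Under the assumptions of Theorem \ref{theo:main} we have $\delta>0$. With $p$, $\rho$ and $\Gamma$ from \eqref{constants} below, inequality \eqref{finite} holds for
\begin{equation*}
H_1=\frac1{(\Gamma+\rho)^2}\left(\frac{\delta}{(2+2\rho)^{2N}}\right)^{p^{N+1}}.
\end{equation*}
\end{theorem}

\medskip
\noindent{\bf Notations:}
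\begin{itemize}
\item[$\bullet$] $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $\one=(1,\ldots,1)$. Products, quotients, squares, roots and logarithms of vectors are taken componentwise.
\item[$\bullet$] $c_{\min}$ and $c_{\max}$ are the smallest and largest components of $\ww$, and $\sigma$ is the smallest nonzero singular value of $W$. Further,
\begin{equation}\label{constants}
p=\max_{\yy\in\mathcal C}\sum_{i=1}^Ny_i\ge1,\qquad \kappa=\min_rk_r\ww^{\yy_r},\qquad \rho=\sqrt{\frac K{c_{\min}}},\qquad \Gamma=\frac{(2+\rho)\,c_{\max}}{\sigma\,c_{\min}}.
\end{equation}
\item[$\bullet$] To a state $\cc$ we associate the function $\bv=\sqrt{\cc/\ww}$ and the constant vector $\ba=\sqrt{\oc/\ww}$.
\item[$\bullet$] $F(\bz)=(\bz^{\yy_r}-\bz^{\yy_r'})_{r=1,\ldots,|\mathcal R|}$ for $\bz\in\R_+^N$. Thus $F(\one)=0$, and \eqref{finite} reads $|F(\ba)|^2\ge H_1|\ba-\one|^2$.
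\end{itemize}

\medskip
\noindent{\bf Organisation of the paper:} Section \ref{sec:2} proves Theorem \ref{theo:main} and evaluates $H_1$ for an enzyme reaction. Section \ref{sec:3} proves Theorem \ref{theo:explicit}.

\section{Proof of Theorem \ref{theo:main} and an Application}\label{sec:2}
\subsection{Proof of Theorem \ref{theo:main}}\hfill

\medskip
\noindent{\bf Renormalised solutions.}\\
A renormalised solution of \eqref{system} is a function $\cc\ge0$ with $c_i\log c_i\in L^\infty_{loc}(\R_+;L^1(\Omega))$ and $\sqrt{c_i}\in L^2_{loc}(\R_+;H^1(\Omega))$ which has the following property. For every smooth $\xi:\R_+^N\to\R$ with compactly supported gradient, every $\psi\in C^\infty(\overline\Omega\times\R_+)$ and a.a.\ $T>0$,
\begin{equation*}
\int_\Omega\xi(\cc)\psi\,dx\,\bigg|_{t=0}^{t=T}
=\int_0^T\!\!\int_\Omega\Bigl(\xi(\cc)\,\partial_t\psi+\sum_{i=1}^N\bigl[\psi\,\partial_i\xi(\cc)R_i(\cc)-d_i\nabla c_i\cdot\nabla\bigl(\psi\,\partial_i\xi(\cc)\bigr)\bigr]\Bigr)dx\,dt,
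\end{equation*}
where $\cc(0)=\cc_0$.

\begin{theorem}[{Fischer, \cite{Fis15} and \cite[Propositions 5 and 6]{Fis17}}]\label{theo:Fischer}\hfill\\
If $\cc_0\ge0$ and $\E(\cc_0|\ww)<\infty$, then \eqref{system} has a global renormalised solution. Every renormalised solution satisfies $\Q\,\oc(t)=\Q\,\overline{\cc_0}$ for a.a.\ $t>0$. Moreover, for $s=0$ and for a.a.\ $s>0$,
\begin{equation}\label{weak}
\E(\cc(t)|\ww)+\int_s^t\D(\cc(\tau))\,d\tau\le\E(\cc(s)|\ww)\qquad\text{for a.a. }t>s.
\end{equation}
\end{theorem}

This is the form in which Fischer's results are used in \cite{FT18}. To match it with the original, multiply \eqref{balance} for $\ww$ by $\bz^{\yy}$ and sum over $\yy\in\mathcal C$, which gives
\begin{equation}\label{sumzero}
\sum_{r=1}^{|\mathcal R|}k_r\ww^{\yy_r}F_r(\bz)=0\qquad\text{for all }\bz\in\R_+^N.
\end{equation}
For $\bz=\cc/\ww$, this identifies Fischer's reaction term $-\mathbf R(\cc)\cdot\log(\cc/\ww)$ with the nonnegative one in $\D$, as in \cite{DFT17}. Fischer states \eqref{weak} for $s=0$. The other values follow because $\cc(s+\cdot)$ is a renormalised solution with datum $\cc(s)$ whenever $s$ is a Lebesgue point of $t\mapsto\cc(t)\in L^1(\Omega)^N$.

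\medskip
\noindent{\bf Preliminary estimates.}\\
Let $\cc:\Omega\to\R_+^N$ be measurable with $\E(\oc|\ww)\le K$. The estimates in this paragraph are standard. Integrating $\Psi(c_i,c_{i,\infty})=\Psi(c_i,\overline{c_i})+c_i\log(\overline{c_i}/c_{i,\infty})-\overline{c_i}+c_{i,\infty}$ gives
\begin{equation}\label{additivity}
\E(\cc|\ww)=\E(\cc|\oc)+\E(\oc|\ww).
\end{equation}
From $\log s\ge1-1/s$ with $s=\sqrt{x/y}$ we get $\Psi(x,y)\ge(\sqrt x-\sqrt y)^2$. Together with \eqref{LSI}, this yields
\begin{equation}\label{lower}
|\ba-\one|\le\rho,\qquad \E(\cc|\oc)\ge c_{\min}\|\bv-\ba\|^2,\qquad \D(\cc)\ge\lambda_1\E(\cc|\oc)+\kappa\|F(\bv)\|^2 .
\end{equation}
We also have $\|\sqrt{c_i}+\sqrt{c_{i,\infty}}\|\le\sqrt{c_{i,\infty}}\,(a_i+1)$. Hence the Cauchy-Schwarz inequality and the same bound on $\Psi$ give
\begin{equation}\label{CKP}
\sum_{i=1}^N\|c_i-c_{i,\infty}\|_{L^1(\Omega)}^2\le\sum_{i=1}^N\|\sqrt{c_i}+\sqrt{c_{i,\infty}}\|^2\,\|\sqrt{c_i}-\sqrt{c_{i,\infty}}\|^2\le C_{\mathrm{CKP}}^{-1}\,\E(\cc|\ww)
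\end{equation}
with $C_{\mathrm{CKP}}^{-1}=c_{\max}(2+\rho)^2$. Finally, $g(s)=\Psi(s^2,1)$ satisfies $g(1)=g'(1)=0$ and $g''(s)=4(1+\log s)$. Since $a_i\le1+\rho$, it follows that
\begin{equation}\label{K1}
\E(\oc|\ww)=\sum_{i=1}^Nc_{i,\infty}\,g(a_i)\le K_1|\ba-\one|^2,\qquad K_1=2c_{\max}\bigl(1+\log(1+\rho)\bigr).
\end{equation}

\medskip
Two lemmas connect the right hand side of \eqref{K1} with $\D(\cc)$. The first is the reduction to finite dimensions.

\begin{lemma}\label{lem:reduction}
Every measurable $\cc:\Omega\to\R_+^N$ with $\E(\oc|\ww)\le K$ satisfies $\D(\cc)\ge K_2|F(\ba)|^2$, where
\begin{equation}\label{K2}
K_2=\left(\frac1\kappa+\frac{L^2}{\lambda_1c_{\min}}\right)^{-1},\qquad L=2p\sqrt{|\mathcal R|}\,(1+2\rho)^{p-1}.
\end{equation}
\end{lemma}
\begin{proof}
All nonzero exponents are at least $1$. So on the cube $[0,1+2\rho]^N$ the gradient of each monomial $\bz^{\yy}$, $\yy\in\mathcal C$, has length at most $p(1+2\rho)^{p-1}$, and $F$ is $L$-Lipschitz there. We claim that
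\begin{equation}\label{pointwise}
|F(\ba)|\le|F(\bz)|+L|\bz-\ba|\qquad\text{for \emph{all} }\bz\in\R_+^N .
\end{equation}
If $|\bz-\ba|\le\rho$, then $\ba$ and $\bz$ both lie in the cube, and \eqref{pointwise} follows. Otherwise
\[
|F(\ba)|=|F(\ba)-F(\one)|\le L\rho\le L|\bz-\ba|.
\]
Now put $\bz=\bv(x)$ in \eqref{pointwise}. By the Cauchy-Schwarz inequality in $\R^2$,
\[
K_2|F(\ba)|^2\le\kappa|F(\bv(x))|^2+\lambda_1c_{\min}|\bv(x)-\ba|^2 .
\]
By \eqref{lower}, the integral of the right hand side over $\Omega$ is at most $\D(\cc)$.
\end{proof}

The second lemma is the finite dimensional inequality. Define
\begin{equation*}
A=\{\ba\in\R_+^N:\ |\ba-\one|\le\rho,\ \Q(\ww\ba^2)=M\},\qquad
\mu(\ba)=\min_{\yy\in\mathcal C}\ba^{\yy},\qquad
\varepsilon=\min_{\ba\in A}\bigl(\mu(\ba)+|F(\ba)|\bigr).
\end{equation*}
The last minimum exists because $A$ is compact and contains $\one$. Since every substance occurs in a complex, $\mu(\ba)=0$ exactly when some $a_i$ vanishes.

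\begin{lemma}\label{lem:finite}
Every $\ba\in A$ satisfies
\begin{equation}\label{H1}
|F(\ba)|^2\ge H_1|\ba-\one|^2\qquad\text{with}\qquad H_1=\Bigl(\frac{\varepsilon}{\Gamma+\rho}\Bigr)^2 .
\end{equation}
If there is no boundary equilibrium of mass $M$, then $\varepsilon>0$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{key}
\mu(\ba)\,|\ba-\one|\le\Gamma\,|F(\ba)|.
\end{equation}
We may assume that $\mu(\ba)>0$ and $\ba\ne\one$. By \eqref{kernel}, the vector $\bh=\ww(\ba^2-\one)\in\ker\Q$ is orthogonal to $\ker W$. The projection of $\log\ba$ onto $(\ker W)^\perp$ has length at most $|W\log\ba|/\sigma$. Therefore
\begin{equation*}
c_{\min}|\ba-\one|^2\ \le\ \bh\cdot\log\ba\ \le\ \frac{|\bh|\,|W\log\ba|}{\sigma}\ \le\ \frac{c_{\max}(2+\rho)\,|\ba-\one|}{\sigma}\cdot\frac{|F(\ba)|}{\mu(\ba)} .
\end{equation*}
The first inequality uses $(s+1)|\log s|\ge|s-1|$. The last one uses $a_i+1\le2+\rho$, and the bound $|\log s-\log t|\le|s-t|/\min\{s,t\}$ for the components $\log\ba^{\yy_r'}-\log\ba^{\yy_r}$ of $W\log\ba$. Both bounds on the logarithm come from the mean value theorem. This proves \eqref{key}.

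Adding $|F(\ba)|\,|\ba-\one|\le\rho|F(\ba)|$ to \eqref{key}, we get $\varepsilon|\ba-\one|\le(\Gamma+\rho)|F(\ba)|$, which is \eqref{H1}.

If $\varepsilon=0$, then some $\ba\in A$ has a zero component and satisfies $\ba^{\yy_r}=\ba^{\yy_r'}$ for all $r$. Passing from $\ww$ to $\uu=\ww\ba^2$ then multiplies both sides of \eqref{balance} by the same number $(\ba^{\yy})^2$. Hence $\uu$ is a boundary equilibrium of mass $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
(a) By \eqref{lower} we have $\ba\in A$, so Lemma \ref{lem:finite} applies.

(b) By \eqref{additivity}, \eqref{lower}, \eqref{K1}, part (a) and Lemma \ref{lem:reduction},
\[
\E(\cc|\ww)\le\frac{\D(\cc)}{\lambda_1}+\frac{K_1}{H_1}|F(\ba)|^2\le\Bigl(\frac1{\lambda_1}+\frac{K_1}{K_2H_1}\Bigr)\D(\cc)\le\frac{\D(\cc)}\lambda .
\]

(c) Let $E(t)=\E(\cc(t)|\ww)$. For a.a.\ $t$, Theorem \ref{theo:Fischer} and \eqref{additivity} give $\Q\,\oc(t)=M$ and $\E(\oc(t)|\ww)\le E(t)\le E(0)\le K$. So (b) applies to $\cc(t)$, and \eqref{weak} shows that $E(t)+\lambda\int_0^tE\,d\tau$ is essentially nonincreasing. Thus $E'+\lambda E\le0$ in the sense of distributions, and $e^{\lambda t}E(t)$ agrees a.e.\ with a nonincreasing function on $(0,\infty)$. The limit of this function at $0$ is at most $E(0)$, because $E\le E(0)$ a.e. This is the second inequality in \eqref{convergence}. The first one is \eqref{CKP}.
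\end{proof}

\begin{remark}\label{rem:CKP}
In \cite{FT18}, the constant $C_{\mathrm{CKP}}$ is listed as independent of $K$. If the polyhedron $\{\uu\in\R^N_+:\Q\,\uu=M\}$ lies in a cube $[0,U]^N$, then the computation \eqref{CKP} indeed gives $C_{\mathrm{CKP}}^{-1}=4U$. If it is unbounded, a dependence on $K$ cannot be avoided: for large constant states $\uu$, the left hand side of \eqref{CKP} grows like $|\uu|^2$ and the entropy only like $|\uu|\log|\uu|$.
\end{remark}

\subsection{Application to a reversible enzyme reaction}
Consider the network
\[
S_1+S_2\leftrightharpoons S_3\leftrightharpoons S_1+S_4,
\]
for which an explicit $H_1$ is found in \cite[Section 2.2]{FT18} by a case analysis. The conserved quantities are $\overline{c_1}+\overline{c_3}$ and $\overline{c_2}+\overline{c_3}+\overline{c_4}$.

Let $\ba\in A$. If $a_3<1$, the conservation laws force $a_1>1$ and $\max\{a_2,a_4\}>1$. So the largest of the three monomials $a_1a_2$, $a_3$, $a_1a_4$ is always at least $1$. It exceeds the smallest by at most $|a_1a_2-a_3|+|a_3-a_1a_4|$. This sum is at most $|F(\ba)|$, since each difference occurs twice in $F$. Hence $\varepsilon\ge1$. The nonzero eigenvalues of $W^\top W$ are $2$ and $10$, so for all rate constants \eqref{finite} holds with
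\[
H_1=\biggl(\rho+\frac{(2+\rho)\,c_{\max}}{\sqrt2\,c_{\min}}\biggr)^{-2}.
\]

\begin{remark}\label{rem:H1}
For fixed rate constants $\ww$ is a function of $M$, and the dependence of $H_1$ on $\ww$ is left implicit in \cite{FT18}. It cannot be dropped when the rate constants vary. In the enzyme network take $M=(2,3)$, rate constants for which $\ww=(1,\tau^2,1,2-\tau^2)$, and $\oc=(\tau,\tau,2-\tau,1)$. As $\tau\to0$, both $\E(\oc|\ww)$ and $|F(\ba)|$ stay bounded, while $a_2\to\infty$.
\end{remark}

\section{Proof of Theorem \ref{theo:explicit}}\label{sec:3}

By Lemma \ref{lem:finite}, it suffices to bound $\varepsilon$ from below. The link between siphons and boundary steady states is well known, see \cite{ADS07,SS10}. We include a proof of the form we need.

\begin{lemma}\label{lem:delta}
If there is no boundary equilibrium of mass $M$, then $\delta>0$.
\end{lemma}
\begin{proof}
Suppose that $\delta=0$. Then for some siphon $Z$ the closed set
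\[
P=\{\uu\in\R_+^N:\ \Q\,\uu=M,\ u_i=0\text{ for all }i\in Z\}
\]
is nonempty. Let $\uu$ minimise the continuous and coercive function $\E(\cdot|\ww)$ on $P$, and put $\bz=\uu/\ww$.

We claim that $F_r(\bz)\le0$ for every $r$. This is clear if $\bz^{\yy_r}=0$. Otherwise $u_i>0$ whenever $y_{r,i}>0$. Then $\yy_r$ does not meet $Z$, and so neither does $\yy_r'$. Hence $\uu_\tau=\uu+\tau(\yy_r'-\yy_r)$ lies in $P$ for small $\tau>0$, and
\[
\frac{d}{d\tau}\E(\uu_\tau|\ww)=\log\frac{(\uu_\tau/\ww)^{\yy_r'}}{(\uu_\tau/\ww)^{\yy_r}}\longrightarrow\log\frac{\bz^{\yy_r'}}{\bz^{\yy_r}}\in[-\infty,\infty)\qquad\text{as }\tau\downarrow0 .
\]
By minimality the limit is nonnegative, which proves the claim.

Now \eqref{sumzero} forces $F(\bz)=0$. As at the end of the proof of Lemma \ref{lem:finite}, $\uu$ satisfies \eqref{balance}. Since it vanishes on $Z$, it is a boundary equilibrium of mass $M$.
\end{proof}

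The remaining step sorts the components of $\ba$ by their order of magnitude, in the spirit of Anderson's tiers \cite{And11}.

\begin{proof}[Proof of Theorem \ref{theo:explicit}]
Define $1\ge t_0>t_1>\dots>t_N>0$ by
\[
t_0=\sqrt\delta,\qquad t_{j+1}=\Bigl(\frac{t_j}{2+2\rho}\Bigr)^p .
\]
Fix $\ba\in A$ and let $Z_j=\{i:a_i<t_j\}$, so that $Z_0\supset\dots\supset Z_N$. If $Z_N$ is empty, then $\mu(\ba)\ge t_N^p$.

Otherwise we have $N+1$ nested nonempty subsets of $\{1,\ldots,N\}$, so $Z_j=Z_{j+1}=:Z$ for some $j<N$. The vector $\uu=\ww\ba^2$ is admissible in \eqref{delta}, and $u_i/c_{i,\infty}<\delta$ for all $i\in Z$. Hence $Z$ is not a siphon, and there is a reaction such that $\yy_r'$ meets $Z$ while $\yy_r$ does not. Since the nonzero exponents are at least $1$ and all $a_i\le1+\rho$,
\[
\ba^{\yy_r}\ge t_j^p\qquad\text{and}\qquad \ba^{\yy_r'}\le t_{j+1}(1+\rho)^p\le\tfrac12t_j^p .
\]
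Thus $|F(\ba)|\ge\frac12t_j^p\ge t_{j+1}\ge t_N^p$.

The two cases together give
\[
\varepsilon\ge t_N^p=\frac{\sqrt\delta^{\,p^{N+1}}}{(2+2\rho)^{p^2+\dots+p^{N+1}}}\ge\biggl(\frac{\sqrt\delta}{(2+2\rho)^N}\biggr)^{p^{N+1}},
\]
and the theorem follows from \eqref{H1}.
\end{proof}

\begin{remark}
This general bound is far from sharp. For a given network it is usually better to estimate $\varepsilon$ directly, as we did for the enzyme reaction.
\end{remark}

\end{document}
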